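\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title{Charged braid groups embed in braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Dehornoy's group of charged braids on $n$ strands embeds in Artin's braid group on $3n$ strands. This solves the word problem for charged braids, in polynomial time, and shows that charged braid groups are linear and left-orderable.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be Artin's braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. The {\em charged braid group} $CB_n$ is obtained from $B_n$ by adjoining generators $\rho_1,\dots,\rho_n$ and the relations
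\begin{equation}\label{relations}
\rho_j\rho_k=\rho_k\rho_j,\qquad
\sigma_i\rho_k=\rho_k\sigma_i\ \ (k\not=i,i+1),\qquad
\sigma_i\rho_i=\rho_{i+1}\sigma_i.
\end{equation}
One thinks of $\rho_k$ as a unit charge sitting on the $k$th strand. A charge may travel through a crossing along one of the two strands, but it is blocked along the other. In this paper we show that charged braids can be regarded as ordinary braids with more strands.

The groups $CB_n$ were introduced by Dehornoy \cite{De2}. He had found that the free left self-distributive system on one generator lives inside $B_\infty$, and this led him to the ordering of braids \cite{De1}. Charges allowed him to realize the free systems on several generators in the same way. The group which contains these systems has remained poorly understood; see \cite{De2,De3} and the survey \cite[Section~5]{De4}. The most basic question left open there is the word problem. To our knowledge it has not been solved since, nor has it been known whether $CB_n\to CB_{n+1}$ is injective, or whether $CB_n$ acts faithfully on a free group. Write $s_1,\dots,s_{3n-1}$ for the standard generators of $B_{3n}$. Our main result is:

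\begin{thm}\label{main}
For every $n\geq 1$ there is an injective homomorphism $\Phi:CB_n\to B_{3n}$ given by
$$\Phi(\sigma_i)=s_{2i}\,s_{2i-1}\,s_{2i+1}\,s_{2i}\,s_{3n-i}^{-1},\qquad \Phi(\rho_n)=s_{2n}^2.$$
\end{thm}

\n
The images of the other charges are determined by $\rho_k=\sigma_k^{-1}\rho_{k+1}\sigma_k$.

\begin{cor}\label{consequences}
The charged braid groups have the following properties:
\be
\item The natural map $CB_n\to CB_{n+1}$ is injective.
\item The word problem in $CB_n$ is solvable in time polynomial in $n$ and in the length of the word. The word problem in the direct limit $CB_\infty$ is solvable.
\item $CB_n$ is linear, residually finite and torsion-free, and it acts faithfully by automorphisms on a free group of rank $3n$.
\item The kernel of the map from $CB_n$ to the symmetric group is bi-orderable.
\ee
\end{cor}

\n
We also extend Dehornoy's ordering to $CB_n$, in such a way that the positive charged braids are well-ordered (Proposition~\ref{order}).

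There are two steps in the proof of Theorem~\ref{main}. We first split $CB_n$ as a semidirect product of $B_n$ with an infinitely generated right-angled Artin group. This step follows the pattern of Paris's decomposition of the singular braid monoid \cite{Pa}. We then represent the right-angled Artin group faithfully by Dehn twists. Ping-pong arguments for right-angled Artin subgroups of mapping class groups are due to Koberda \cite{Ko} and Clay-Leininger-Mangahas \cite{CLM}; see also the earlier work \cite{CP,CW}, the effective versions \cite{Ru,Se}, and the infinitely generated normal subgroups of \cite{CMM}. The general theorems on Dehn twists require passing to powers which depend on the intersection numbers of the curves. Our curves have unbounded intersection numbers. We get around this with $n$ auxiliary marked points, and no powers are needed.

\section{Charges and arcs}\label{arcs}

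Let $D=D_n$ be the rectangle $[0,n+\frac12]\times[-1,1]$, with marked points $z_k=(k,0)$ for $1\leq k\leq n$, and let $M$ be its right side. We identify $B_n$ with the mapping class group of $D$ relative to $\bdry D$. In a product the rightmost factor acts first, and $\sigma_i$ is the half twist which exchanges $z_i$ and $z_{i+1}$ by moving $z_i$ through the upper half of $D$. Our reference for standard facts on curves and arcs is \cite{FM}.

\begin{defn}
A {\em tether} is an embedded arc in $D$ from an interior point of $M$ to a marked point, whose interior avoids $\bdry D$ and the marked points. Tethers are considered up to isotopy through tethers, so the initial point may slide along $M$. The graph $\Gamma_n$ has one vertex for each tether, and two vertices are {\em adjacent} if they have disjoint representatives.
\end{defn}

\n
Adjacent tethers end at different marked points. Let $\alpha_k$ be the tether which passes above $z_n,\dots,z_{k+1}$ and then descends to $z_k$. The tethers $\alpha_1,\dots,\alpha_n$ are pairwise adjacent, and
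\begin{equation}\label{action}
\sigma_i(\alpha_k)=\alpha_k\ \ (k\not=i,i+1),\qquad \sigma_i(\alpha_i)=\alpha_{i+1}.
\end{equation}

\begin{lemma}\label{transitive}
$B_n$ acts transitively on the vertices of $\Gamma_n$ and on its edges. The stabilizer of $\alpha_n$ is generated by $\sigma_1,\dots,\sigma_{n-2}$.
\end{lemma}

\begin{proof}
Slide a given tether until it starts at the same point as $\alpha_n$. Cutting $D$ along either tether produces a disk with $n-1$ marked points. Hence some homeomorphism which is the identity on $\bdry D$ takes one to the other. For a pair of disjoint tethers, we slide the upper and lower initial points to those of $\alpha_{n-1}$ and $\alpha_n$, and argue in the same way.

Suppose that $\beta$ fixes the vertex $\alpha_n$. Since $M$ is an interval, $\beta(\alpha_n)$ and $\alpha_n$ are isotopic with endpoints fixed. Thus $\beta$ has a representative which fixes $\alpha_n$ pointwise, and it comes from the mapping class group of $D$ cut along $\alpha_n$. That group is generated by $\sigma_1,\dots,\sigma_{n-2}$. The opposite inclusion is part of (\ref{action}).
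\end{proof}

Let $A_n$ be the right-angled Artin group of $\Gamma_n$. It has a generator $v_\alpha$ for each tether $\alpha$, and a relation $v_\alpha v_\gamma=v_\gamma v_\alpha$ for each pair of adjacent tethers. We form $A_n\rtimes B_n$ using the action $\beta v_\alpha\beta^{-1}=v_{\beta(\alpha)}$.

\begin{prop}\label{semidirect}
The assignment $\sigma_i\mapsto\sigma_i$, $\rho_k\mapsto v_{\alpha_k}$ is an isomorphism from $CB_n$ to $A_n\rtimes B_n$.
\end{prop}

\begin{proof}
The $\alpha_k$ are pairwise adjacent and satisfy (\ref{action}), so the relations (\ref{relations}) hold in $A_n\rtimes B_n$, and we have a homomorphism.

To construct its inverse, write a tether $\alpha$ as $\beta(\alpha_n)$ and put $\rho_\alpha=\beta\rho_n\beta^{-1}\in CB_n$. This does not depend on the choice of $\beta$, by Lemma~\ref{transitive} and the fact that $\rho_n$ commutes with $\sigma_1,\dots,\sigma_{n-2}$. By construction $\beta\rho_\alpha\beta^{-1}=\rho_{\beta(\alpha)}$ for all $\alpha$ and $\beta$. Comparing the last equations of (\ref{relations}) and (\ref{action}), we obtain $\rho_{\alpha_k}=\rho_k$. Every edge of $\Gamma_n$ has the form $\{\beta(\alpha_{n-1}),\beta(\alpha_n)\}$, and the corresponding elements $\beta\rho_{n-1}\beta^{-1}$ and $\beta\rho_n\beta^{-1}$ commute. Therefore $v_\alpha\mapsto\rho_\alpha$, $\sigma_i\mapsto\sigma_i$ defines a homomorphism $A_n\rtimes B_n\to CB_n$. The two homomorphisms are mutually inverse on generators.
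\end{proof}

From now on we identify $CB_n$ with $A_n\rtimes B_n$.

\s\n
{\bf Remark.} It does not matter which strand of a crossing lets charges through. The substitution $\sigma_i\mapsto\sigma_i^{-1}$ converts one convention into the other.

\s\n
{\bf Remark.} If charges pass along both strands, we get the framed braid group $\Z^n\rtimes B_n$. The quotient map remembers only the marked point at which a tether ends. For $n\geq2$ there are infinitely many tethers, so the kernel of this map has an abelian quotient of infinite rank.

\section{Proof of Theorem~\ref{main}}

Since $CB_1$ is infinite cyclic and $s_2^2$ has infinite order, we assume that $n\geq2$. We begin by describing $\Phi$ geometrically. We then show that the image of one particular arc under $\Phi(w)$ detects whether $w\in A_n$ is trivial.

\subsection{The homomorphism}
Let $\iota$ be reflection in $M$, and let $\hat D=D\cup\iota(D)$. This is a disk with $2n$ marked points $z_k$ and $\bar z_k=\iota(z_k)$. Add an auxiliary marked point $z_k'$ just to the left of each $z_k$, and let $H_k$ be a small disk containing $z_k'$ and $z_k$. We denote the resulting marked disk by $E$. From left to right, its marked points are
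$$z_1',\ z_1,\ \dots,\ z_n',\ z_n,\ \bar z_n,\ \dots,\ \bar z_1,$$
and its mapping class group is $B_{3n}$.

Given $\beta\in B_n$, let it act on $D$, let its mirror image $\iota\beta\iota$ act on $\iota(D)$, and replace each strand in $D$ by two parallel strands. This gives a homomorphism $\beta\mapsto\hat\beta$ from $B_n$ to $B_{3n}$, with
$$\hat\sigma_i=s_{2i}\,s_{2i-1}\,s_{2i+1}\,s_{2i}\,s_{3n-i}^{-1}.$$
Each $\hat\beta$ permutes the disks $H_k$.

For a tether $\alpha$ which ends at $z_k$, let $S_\alpha\subset E$ be a regular neighborhood of $H_k\cup\alpha\cup\iota(\alpha)$. Here $\alpha$ is drawn so that it enters $H_k$ once and avoids the other $H_j$. The disk $S_\alpha$ is well defined up to isotopy, and it contains exactly the three marked points $z_k',z_k,\bar z_k$. We have $\hat\beta(S_\alpha)=S_{\beta(\alpha)}$, and adjacent tethers give disjoint disks.

The braid $s_{2n}^2$ is a Dehn twist about the round curve which encloses $z_n$ and $\bar z_n$. It commutes with $\hat\sigma_1,\dots,\hat\sigma_{n-2}$. By Lemma~\ref{transitive}, we may therefore define
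$$t_\alpha=\hat\beta\,s_{2n}^2\,\hat\beta^{-1},\qquad\mbox{where }\alpha=\beta(\alpha_n).$$
If $\alpha$ ends at $z_k$, then $t_\alpha$ is a Dehn twist about a curve in $S_\alpha$ whose geometric intersection number with $\bdry H_k$ is two. In particular, $t_\alpha$ and $t_\gamma$ commute when $\alpha$ and $\gamma$ are adjacent. Hence
$$\Phi(v_\alpha)=t_\alpha,\qquad\Phi(\beta)=\hat\beta$$
defines a homomorphism on $A_n\rtimes B_n$. It is the one in the statement of the theorem.

\begin{lemma}\label{kernel}
The kernel of $\Phi$ is contained in $A_n$.
\end{lemma}

\begin{proof}
Every braid in the image of $\Phi$ preserves the set of the first $2n$ marked points, so erasing the first $2n$ strands is a homomorphism from this image to $B_n$. It kills each $t_\alpha$, because the twisting curve encloses only one surviving point. It sends $\hat\beta$ to the mirror image of $\beta$, which is trivial only if $\beta$ is.
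\end{proof}

\subsection{Arcs in the disks $S_\alpha$}

\begin{lemma}\label{cross}
If $\alpha$ and $\gamma$ are distinct and not adjacent, then $\bdry S_\alpha$ and $\bdry S_\gamma$ cannot be made disjoint.
\end{lemma}

\begin{proof}
Suppose they can. As both disks contain three marked points, they are then isotopic or disjoint. Erase the auxiliary points. The two disks become regular neighborhoods of the arcs $\alpha\cup\iota(\alpha)$ and $\gamma\cup\iota(\gamma)$ in $\hat D$. These arcs are therefore isotopic, or can be made disjoint.

Choose an $\iota$-invariant hyperbolic metric on $\hat D$, with geodesic boundary and with cusps at the marked points. Represent $\alpha$ and $\gamma$ by geodesics perpendicular to $M$. Then $\alpha\cup\iota(\alpha)$ and $\gamma\cup\iota(\gamma)$ are geodesics, so they coincide in the first case and are disjoint in the second. Thus $\alpha$ and $\gamma$ are equal or adjacent, a contradiction.
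\end{proof}

Let $\alpha$ end at $z_k$. We consider essential arcs in $S_\alpha$ with both endpoints on $\bdry S_\alpha$, and allow isotopies to move the endpoints. Since $S_\alpha-(H_k\cup\{\bar z_k\})$ is a pair-of-pants, exactly one isotopy class of such arcs misses $H_k$. We call it $m_\alpha$. It separates $H_k$ from $\bar z_k$.

\begin{lemma}\label{twist}
If $e\not=0$, then $t_\alpha^e(m_\alpha)$ cannot be made disjoint from $m_\alpha$.
\end{lemma}

\begin{proof}
Each of the two arcs cuts off a subdisk of $S_\alpha$ whose only marked point is $\bar z_k$. If the arcs were disjoint, these subdisks would be nested, and the arcs would be isotopic. Now $m_\alpha$ determines $\bdry H_k$, as the curve which encloses the two marked points on its other side. So $t_\alpha^e$ would fix $\bdry H_k$. This is impossible, since the twisting curve intersects $\bdry H_k$ essentially.
\end{proof}

Let $\mathcal{X}$ be the set of isotopy classes of essential arcs in $E$ with endpoints on $\bdry E$. We put any finite collection of such arcs, together with the curves $\bdry S_\alpha$ and $\bdry H_j$ under consideration, in pairwise minimal position without triple points. This is done by taking geodesics and perturbing them slightly. For $x\in\mathcal{X}$, the components of $x\cap S_\alpha$ are then essential arcs of $S_\alpha$, and their isotopy classes depend only on that of $x$. Define
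\begin{eqnarray*}
X_\alpha&=&\{x\in\mathcal{X}\mid\mbox{some component of $x\cap S_\alpha$ cannot be made disjoint from $m_\alpha$}\},\\
Y_\alpha&=&\{x\in\mathcal{X}\mid\mbox{some component of $x\cap S_\alpha$ is isotopic to $m_\alpha$}\}.
\end{eqnarray*}
We regard the mirror $M$ as an element of $\mathcal{X}$.

\begin{prop}\label{table}
For all tethers $\alpha$, $\gamma$ and all $e\not=0$, the following hold:
\be
\item $M\in Y_\alpha$ and $M\not\in X_\alpha$.
\item $t_\alpha^e(Y_\alpha)\subset X_\alpha$.
\item If $\gamma$ is adjacent to $\alpha$, then $t_\gamma^e(Y_\alpha)=Y_\alpha$.
\item If $\alpha$ and $\gamma$ are distinct and not adjacent, then $X_\alpha\subset Y_\gamma$.
\ee
\end{prop}

\begin{proof}
Let $\alpha$ end at $z_k$. The arc $M$ misses $H_k$ and separates it from $\bar z_k$. Hence $M\cap S_\alpha$ is nonempty, and all of its components are isotopic to $m_\alpha$. This proves (1). Part (2) follows from Lemma~\ref{twist}, and (3) holds because $t_\gamma$ is the identity on $S_\alpha$.

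We now prove (4). By Lemma~\ref{cross}, $\bdry S_\gamma\cap S_\alpha$ is a nonempty union of essential arcs. These miss $H_k$, so they are parallel copies $\mu_1,\dots,\mu_q$ of $m_\alpha$, which we number from $H_k$ towards $\bar z_k$. They cut $S_\alpha$ into a piece containing $H_k$, then $q-1$ rectangles, and finally a bigon containing $\bar z_k$. The pieces lie alternately inside and outside $S_\gamma$. The disk $S_\gamma$ contains $H_k$ if and only if it contains $\bar z_k$, so $q$ is even, and in particular $q\geq2$. The two pieces which meet along $\mu_q$ are thus a rectangle and the bigon. Let $Z$ be the one which lies in $S_\gamma$. It is disjoint from every $H_j$.

Take $x\in X_\alpha$, and let $\tau$ be a component of $x\cap S_\alpha$ which cannot be made disjoint from $m_\alpha$. We claim that some component of $\tau\cap Z$ has both endpoints on $\bdry S_\gamma$. Suppose not. Then each point of $\tau\cap\mu_q$ is joined to $\bdry S_\alpha$ by a terminal segment of $\tau$ which lies in $Z$. Whether $Z$ is the rectangle or the bigon, such a segment cuts off a triangle from $Z$ which contains no marked point, and whose other sides lie on $\mu_q$ and $\bdry S_\alpha$. There are at most two of these triangles, and they are nested or disjoint. Sliding the ends of $\tau$ across them, innermost first, makes $\tau$ disjoint from $\mu_q$. This contradicts the choice of $\tau$ and proves the claim.

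A component given by the claim lies in $Z\subset S_\gamma$ and has both endpoints on $\bdry S_\gamma$. It is therefore a whole component of $x\cap S_\gamma$, and is essential in $S_\gamma$. Since it misses every $H_j$, it is isotopic to $m_\gamma$. Hence $x\in Y_\gamma$.
\end{proof}

\n
{\bf Remark.} The number of intersections of $\alpha$ and $\gamma$ plays no role in (4). However complicated $\gamma$ may be, $\bdry S_\gamma$ meets $S_\alpha$ only in copies of $m_\alpha$.

\subsection{Ping-pong}
A {\em syllable} is an element $v_\alpha^e\in A_n$ with $e\not=0$. For $w\in A_n$, let $|w|$ be the least number of syllables whose product is $w$. We say that $\alpha$ {\em leads} $w$ if $w=v_\alpha^e w'$ for some $e\not=0$ and some $w'$ with $|w'|=|w|-1$. Every $w\not=1$ is led by at least one tether.

\begin{lemma}\label{pingpong}
If $\alpha$ leads $w$, then $\Phi(w)(M)\in X_\alpha$. Otherwise $\Phi(w)(M)\in Y_\alpha$.
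\end{lemma}

\begin{proof}
We prove both statements, for all $\alpha$, by induction on $|w|$. The numbers (1)--(4) refer to Proposition~\ref{table}. No tether leads $w=1$, and this case is (1).

\s\n
{\bf Case 1.} Suppose that $\alpha$ leads $w$, and write $w=v_\alpha^e w'$ with $|w'|=|w|-1$. Then $\alpha$ does not lead $w'$, for otherwise we could merge two syllables and shorten $w$. By induction $\Phi(w')(M)\in Y_\alpha$, and (2) gives $\Phi(w)(M)\in X_\alpha$.

\s\n
{\bf Case 2.} Suppose that $w\not=1$ and that $\alpha$ does not lead $w$. Choose a tether $\gamma$ which does, and write $w=v_\gamma^e w'$ with $|w'|=|w|-1$. Note that $\gamma\not=\alpha$. If $\gamma$ is not adjacent to $\alpha$, then $\Phi(w)(M)\in X_\gamma\subset Y_\alpha$, by Case~1 and (4). If $\gamma$ is adjacent to $\alpha$, then $\alpha$ does not lead $w'$, for otherwise we could commute a power of $v_\alpha$ to the front of $w$. By induction $\Phi(w')(M)\in Y_\alpha$, and (3) gives $\Phi(w)(M)\in Y_\alpha$.
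\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w\in A_n$ be nontrivial, and let $\alpha$ lead $w$. By Lemma~\ref{pingpong} we have $\Phi(w)(M)\in X_\alpha$, whereas $M\not\in X_\alpha$. Hence $\Phi(w)\not=1$. In view of Lemma~\ref{kernel}, $\Phi$ is injective.
\end{proof}

\section{Proof of Corollary~\ref{consequences}}

(1) View $D_n$ as a subset of $D_{n+1}$. Given a tether in $D_n$, slide its initial point into the upper half of $M$, and prolong it horizontally to the right side of $D_{n+1}$. This defines a $B_n$-equivariant map $\Gamma_n\to\Gamma_{n+1}$ which sends $\alpha_k$ to $\alpha_k$ and preserves adjacency. Erasing $z_{n+1}$ undoes it, and also preserves adjacency. Hence $\Gamma_n$ is an induced subgraph of $\Gamma_{n+1}$. The resulting map $A_n\to A_{n+1}$ is injective, since it has a left inverse which kills the remaining generators. The map $B_n\to B_{n+1}$ is injective as well. By Proposition~\ref{semidirect}, the two together make up the natural map $CB_n\to CB_{n+1}$.

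\s
(2) Each generator of $CB_n$ is sent by $\Phi$ to an explicit word of length at most $10n$. Thurston's algorithm \cite[Chapter~9]{ECH} decides whether a word of length $\ell$ is trivial in $B_N$ in time $O(\ell^2N\log N)$. By Theorem~\ref{main}, we can therefore decide whether a word of length $L$ is trivial in $CB_n$ in time $O(L^2n^3\log n)$. By (1), a word is trivial in $CB_\infty$ if and only if it is trivial in the first $CB_n$ which contains all of its letters.

\s
(3) Braid groups are torsion-free, and they are linear by the theorems of Bigelow \cite{Bi} and Krammer \cite{Kr}. The group $B_{3n}$ embeds in the automorphism group of the free group of rank $3n$ \cite{Ar}. These properties pass to subgroups, and a finitely generated linear group is residually finite.

\s
(4) The kernel in question is $A_n\rtimes P_n$, where $P_n$ is the pure braid group. Each $t_\alpha$ is pure, and $\hat\beta$ is pure whenever $\beta$ is. So $\Phi$ embeds the kernel in $P_{3n}$, which is bi-orderable \cite{KR}. \qed

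\section{Ordering charged braids}

Let $<_D$ denote Dehornoy's left-invariant ordering of braids \cite{De1}. Laver \cite{La} proved that $\beta^{-1}\sigma_i\beta>_D1$ for every braid $\beta$ and every $i$. He deduced that $<_D$ well-orders the positive braids on $n$ strands. With Theorem~\ref{main} in hand, his deduction carries over to charged braids.

\begin{prop}\label{order}
There is a left-invariant total ordering $<$ of $CB_n$ with the following properties:
\be
\item It restricts to $<_D$ on $B_n$.
\item Inserting a letter $\sigma_i$ or $\rho_k$ anywhere in a word increases the element which the word represents.
\item The monoid generated by the $\sigma_i$ and the $\rho_k$ is well-ordered.
\ee
\end{prop}

\begin{proof}
Let $\pi:CB_n\to B_n$ be the homomorphism which erases the charges. Let $\varepsilon:CB_n\to\Z$ be the total charge, so that $\varepsilon(\rho_k)=1$ and $\varepsilon(\sigma_i)=0$. The homomorphism
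$$(\pi,\varepsilon,\Phi):CB_n\to B_n\times\Z\times B_{3n}$$
is injective by Theorem~\ref{main}. Order the target lexicographically, using $<_D$ on the braid groups, and pull this ordering back to $CB_n$. Then (1) is clear.

Every conjugate of $\sigma_i$ is greater than $1$, by Laver's theorem applied to its image under $\pi$. Every conjugate of $\rho_k$ is greater than $1$, since it lies in $\ker\pi$ and has total charge one. If $g$ is one of these generators and $u,w\in CB_n$, it follows that $(uw)^{-1}(ugw)=w^{-1}gw>1$. This is (2).

By Higman's theorem \cite{Hi}, in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. By (2), there is thus no infinite strictly decreasing sequence of positive words. This is (3).
\end{proof}

We close with two questions. The auxiliary points $z_k'$ make $t_\alpha$ act nontrivially on the arcs of $S_\alpha$. Without them $t_\alpha$ would be the twist about $\bdry S_\alpha$, and Lemma~\ref{twist} would fail.

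\begin{q}
Is the homomorphism $CB_n\to B_{2n}$ obtained from $\Phi$ by erasing the auxiliary strands still injective?
\end{q}

Solvability of the conjugacy problem does not pass to subgroups in general, so Theorem~\ref{main} does not answer the following:

\begin{q}
Is the conjugacy problem in $CB_n$ solvable?
\end{q}

\end{document}
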